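# Dynamics and stability of general cosmological perturbations in teleparallel gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dynamics of linear cosmological perturbations for every teleparallel theory whose Lagrangian is a function of the torsion tensor. Flat, open and closed backgrounds are covered, and parity is not assumed. The gauge-invariant quadratic action is obtained in closed form, and depends on the background Lagrangian and nine further functions. We find necessary and sufficient conditions for all eight modes of the tetrad to have positive energy at short wavelengths, and show that they make the nonlinear Cauchy problem well posed near the background. No function of the quadratic torsion invariants meets these conditions, but an explicit quartic polynomial does. Moreover, any generic background dynamics, including that of general relativity, is shared by a theory which meets them. Finally, we derive sharp lower bounds on the speed of gravitational waves in such theories.

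## 1 Introduction

Modified teleparallel theories are widely used as models of cosmic expansion. Their field is a tetrad, which has six more components than the metric. A cosmological solution can be trusted only if the modes carried by these components have positive energy and are visible in linear perturbation theory.

The kinematical side of this problem was treated by Hohmann [1], who constructed gauge-invariant perturbations of all homogeneous and isotropic teleparallel geometries [2]. For a general Lagrangian built from the metric and the torsion, he found that symmetry allows \(8+18+28\) terms in the perturbed field equations. These were evaluated only for the teleparallel equivalent of general relativity (TEGR). The formalism was later extended to include nonmetricity [3].

The dynamics has since been studied for particular families of theories.

- In \(f(T)\) gravity only the two tensor modes propagate, on flat [4, 5] and on curved backgrounds [6, 7]. This indicates strong coupling, and the nonlinear evolution is also problematic [8].
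- Generic new general relativity has eight degrees of freedom, but its vector modes on Minkowski space were found to include ghosts [9, 10]; see [11] for a critical discussion. Its flat cosmologies and degenerate cases are studied in [12–14].
- The teleparallel analogue of Horndeski gravity, which contains an extra scalar field, has been analyzed on flat backgrounds [15–17].
- Effective field theories with selected torsion operators are developed in [18, 19].

To our knowledge, the general case posed in [1] has not been solved, and no Lagrangian depending on the torsion alone was known to give eight modes of positive energy on a cosmological background.

Here we solve the general case and construct such Lagrangians. The mechanism is that a cosmological background has nonzero torsion, so the second derivative of the Lagrangian needs to be invariant under rotations only. For functions of the quadratic invariants, its vector and tensor parts happen to remain Lorentz invariant, and we show that this is what makes them fail.

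Several ideas are borrowed. Expanding a Lorentz invariant Lagrangian around a state which selects a frame is the idea of ghost condensation [20]. Our scalar sector resembles those of Einstein-aether and Hořava gravity [21, 22]. In [15–17] a frame is selected by the gradient of the scalar field, whereas here the torsion selects it. We also use the analogy between teleparallel gravity and nonlinear electrodynamics [23], and the principle that convexity of the energy on the constraint directions suffices for hyperbolicity [24]; see [25] for the hyperbolicity of nonlinear electrodynamics.

Section 2 fixes the notation, and section 3 classifies the second derivatives of the Lagrangian. Section 4 derives the quadratic action, and section 5 the stability criterion and its nonlinear consequence. Section 6 contains the applications, and section 7 concludes. We set \(8\pi G_N=1\) and use the signature \((-,+,+,+)\).

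## 2 Space-time decomposition

We split the torsion into irreducible parts in section 2.1 and recall the backgrounds in section 2.2.

### 2.1 Torsion decomposition

Let \(\theta^A\) be the tetrad and \(\omega^A{}_B\) a flat, metric compatible spin connection. The torsion is
\[
T^A=d\theta^A+\omega^A{}_B\wedge\theta^B=\tfrac12T^A{}_{BC}\,\theta^B\wedge\theta^C .
\]
With spatial frame indices \(i,j,k,l\), its electric and magnetic components are
\[
e_i=T^0{}_{0i},\quad E_{ij}=T^i{}_{0j},\qquad b_i=\tfrac12\epsilon_{ijk}T^0{}_{jk},\quad B_{ij}=\tfrac12\epsilon_{jkl}T^i{}_{kl}. \tag{1}
\]
We decompose
\[
E_{ij}=X\delta_{ij}+\sigma_{ij}+\epsilon_{ijk}r_k,\qquad B_{ij}=Y\delta_{ij}+s_{ij}+\epsilon_{ijk}m_k, \tag{2}
\]
with \(\sigma\) and \(s\) symmetric and trace-free. A dot between spatial tensors denotes full contraction. An infinitesimal boost with parameter \(\varpi_i\) acts as
\[
\begin{aligned}
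\delta e_j&=\varpi_iE_{ij}+(\varpi\times b)_j, &\delta E_{ij}&=\varpi_ie_j+\epsilon_{jkl}\varpi_kB_{il},\\
\delta b_j&=\varpi_iB_{ij}-(\varpi\times e)_j, &\delta B_{ij}&=\varpi_ib_j-\epsilon_{jkl}\varpi_kE_{il}.
\end{aligned} \tag{3}
\]
The vector torsion \(v_A=T^B{}_{BA}\) and the axial torsion \(a^A\) have components
\[
v^A=(3X,\;e-2m),\qquad a^A=\left(Y,\;\tfrac13(b+2r)\right). \tag{4}
\]
There are five quadratic Lorentz invariants. As a basis we take \(v^2\), \(a^2\), \(v_Aa^A\), the TEGR Lagrangian and the Nieh–Yan term. With \(\mathbb T=\frac14T_{ABC}T^{ABC}+\frac12T_{ABC}T^{BAC}-v^2\), the last two are
\[
\begin{aligned}
L_0&=-\tfrac12\mathbb T=-3X^2+\tfrac34Y^2+\tfrac12(\sigma^2-s^2)+m^2-2e\cdot m+\tfrac14b^2-b\cdot r,\\
L_1&=3XY+\sigma\cdot s-e\cdot b+2r\cdot m .
\end{aligned} \tag{5}
\]

### 2.2 Cosmologically symmetric backgrounds

We use cosmic time \(t\), the scale factor \(A\), the Hubble parameter \(H=\dot A/A\), and an orthonormal frame with \(\bar\theta^0=dt\). By [1, 2], the only nonzero background components are \(X=x(t)\) and \(Y=y(t)\). In the notation of [1], \(x=\mathscr V/A\) and \(y=2\mathscr A/A\). Writing \(z=H-x\) and denoting the spatial curvature by \(u^2\), the two branches are
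\[
\text{vector (open):}\quad y=0,\;\; z^2=-u^2/A^2,\qquad\quad \text{axial (closed):}\quad z=0,\;\; y^2=4u^2/A^2 . \tag{6}
\]
They meet in the flat case \(y=z=0\). In all cases \(Ay\) and \(Az\) are constant. In this frame the flat connection is
\[
\omega^0{}_i=\omega^i{}_0=z\,\bar\theta^i,\qquad \omega^i{}_j=\mathring\omega^i{}_j-\tfrac12y\,\epsilon_{ijk}\bar\theta^k , \tag{7}
\]
where \(\mathring\omega^i{}_j\) is the spatial Levi-Civita connection. We hold it fixed, which is equivalent to the Weitzenböck gauge. The symbols \(\partial_i\), div and curl denote spatial covariant derivatives in this frame, so each contains a factor \(1/A\).

## 3 Teleparallel Lagrangians near a cosmological background

We find the general second-order expansion of the Lagrangian in section 3.1, and show in section 3.2 that all of its parameters are free.

### 3.1 Irreducible decomposition

Consider the action
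\[
S=\int\left[L(T^A{}_{BC})-\tfrac12(\nabla\Phi)^2-U(\Phi)\right]\det\theta\;d^4x . \tag{8}
\]
Here \(L\) is any smooth function which is invariant under the proper orthochronous Lorentz group, on an open invariant domain. The scalar \(\Phi\) represents minimally coupled matter.

Let \(\ell(x,y)\) be the value of \(L\) on the background torsion, and let subscripts on \(\ell\) denote derivatives. Rotation invariance gives
\[
\begin{aligned}
L&=\ell+\ell_x\,\delta X+\ell_y\,\delta Y+\mathcal Q+O(\delta T^3),\\
2\mathcal Q&=\ell_{xx}\delta X^2+2\ell_{xy}\delta X\delta Y+\ell_{yy}\delta Y^2+G\sigma^2+2C\,\sigma\cdot s-Fs^2+M(e,r,b,m).
\end{aligned} \tag{9}
\]
The last term is \(\sum M_{IJ}\,I\cdot J\) with \(I,J\in\{e,r,b,m\}\) and a symmetric matrix \(M\). All coefficients are functions of \((x,y)\).

Now impose boost invariance. By (3), we have \(3\delta X=\varpi\cdot(e-2m)\) and \(3\delta Y=\varpi\cdot(b+2r)\). On the background, the only nonzero variation is \(\delta(e,r,b,m)=(x,y,y,-x)\varpi\). The variation of (9), at first order in \(\delta T\), therefore vanishes only if
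\[
M\,(x,y,y,-x)^{\mathsf T}=-\tfrac13\,(\ell_x,\,2\ell_y,\,\ell_y,\,-2\ell_x)^{\mathsf T}. \tag{10}
\]
For nonzero torsion this fixes four of the ten entries of \(M\). Besides \(\ell\), nine functions remain: \(G\), \(C\), \(F\) and six entries of \(M\).

We will often specialize to parity-even theories at \(y=0\), \(x\neq0\). Then \(\ell_y=\ell_{xy}=C=0\), and \(M\) does not mix \((e,m)\) with \((r,b)\). We define
\[
\mu=-\frac{\ell_x}{6x},\qquad \nu=-\frac{\ell_{xx}}6,\qquad \alpha=\tfrac12M_{ee},\qquad \beta=\tfrac12M_{rr}. \tag{11}
\]
Equation (10) gives \(M_{em}=2(\alpha-\mu)\) and \(M_{mm}=2(\alpha+\mu)\). TEGR has \(\mu=\nu=G=F=1\) and \(\alpha=\beta=0\).

### 3.2 Realization of the parameters

Choose smooth functions \(\ell,G,C,F,M\) obeying (10) on an open subset of the half-plane \(x>0\). A torsion tensor with future timelike \(v^A\) can be boosted to the rest frame of \(v^A\), where \(e=2m\). This frame is unique up to rotations. In it we define
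\[
L=\ell(X,Y)+\tfrac12\left[G\sigma^2+2C\,\sigma\cdot s-Fs^2+M(e,r,b,m)\right], \tag{12}
\]
with all coefficients evaluated at \((X,Y)\).

This function is smooth and Lorentz invariant, and has the prescribed \(\ell,G,C,F\). Its matrix \(M'\) agrees with \(M\) on the hyperplane \(e=2m\), and both matrices obey (10). Since \((x,y,y,-x)\) is transverse to that hyperplane, \(M'=M\). Hence every choice of \(\ell\) and of the nine functions is realized by a theory.

## 4 Cosmological tetrad perturbations

We linearize the torsion in section 4.1, derive the quadratic action in section 4.2, and specialize it to flat space in section 4.3.

### 4.1 Definition

Write \(\theta^A=\bar\theta^A+\tau^A\) with
\[
\tau^0=\phi\,\bar\theta^0+p_i\bar\theta^i,\qquad \tau^i=n_i\bar\theta^0+h_{ij}\bar\theta^j,\qquad h_{ii}=3\zeta,\qquad h_{[ij]}=\epsilon_{ijk}w_k . \tag{13}
\]
The two-form \(T^A\) changes by exactly \(d\tau^A+\omega^A{}_B\wedge\tau^B\). Its frame components also change because the frame does, so we subtract \(\bar T^A{}_{BC}\,\tau^B\wedge\bar\theta^C\). Using (7), we find at first order
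\[
\begin{aligned}
e&=\dot p+Hp-\partial\phi-zn,\qquad\qquad b=\operatorname{curl}p+2zw,\\
\delta E_{ij}&=\dot h_{ij}+zh_{ij}-\partial_jn_i-H\phi\,\delta_{ij}+\tfrac12y\,\epsilon_{ijk}n_k,\\
\delta B_{ij}&=\epsilon_{jkl}\partial_kh_{il}-H\epsilon_{ijk}p_k+\tfrac12y\,(h_{ji}-3\zeta\delta_{ij}).
\end{aligned} \tag{14}
\]
The first-order Lagrangian is \(\ell(\phi+3\zeta)+\ell_x\delta X+\ell_y\delta Y\) plus the matter terms. Varying \(\phi\) and \(\zeta\) gives the background equations
\[
\bar\rho=\ell-H\ell_x,\qquad 3(\ell+\bar p)=\dot\ell_x+(3H-z)\ell_x+y\ell_y , \tag{15}
\]
where \(\bar\rho\) and \(\bar p\) are the density and pressure. They involve the function \(\ell\) only.

### 4.2 Gauge-invariant action

We impose
\[
\operatorname{div}p=0,\qquad h_{ij}=\zeta\delta_{ij}+\epsilon_{ijk}w_k+q_{ij}, \tag{16}
\]
with \(q\) symmetric, trace-free and transverse. This is the gauge by which the invariants of [1] are defined. As there, we consider harmonics for which the scalar-vector-tensor decomposition is unique, and for these the gauge is fixed completely. The remaining fields are therefore the gauge-invariant variables of [1]:
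\[
\phi=-\hat{\boldsymbol\phi},\quad \zeta=\hat{\boldsymbol\psi},\quad p=-\hat{\mathbf b},\quad n=\mathrm d\hat{\mathbf y}+\hat{\mathbf v},\quad w=\mathrm d\hat{\boldsymbol\xi}+\hat{\mathbf w},\quad q=\tfrac12\hat{\mathbf q}.
\]
With angular brackets denoting the symmetric trace-free part, (14) gives
\[
\begin{aligned}
\delta X&=\dot\zeta+z\zeta-H\phi-\tfrac13\operatorname{div}n, &\delta Y&=-\tfrac23\operatorname{div}w-y\zeta,\\
r&=\dot w+zw+\tfrac12(\operatorname{curl}+\,y)\,n, &m&=\tfrac12(\operatorname{curl}-\,y)\,w+\partial\zeta-Hp,\\
\sigma_{ij}&=\dot q_{ij}+zq_{ij}-\partial_{\langle i}n_{j\rangle}, &s_{ij}&=(\operatorname{curl}+\tfrac12y)\,q_{ij}+\partial_{\langle i}w_{j\rangle}.
\end{aligned} \tag{17}
\]

At second order, \(\det\theta/\det\bar\theta\) contributes \(d_1+d_2\), where
\[
d_1=3\phi\zeta-p\cdot n,\qquad d_2=3\zeta^2+w^2-\tfrac12q^2 .
\]
Since \(T^A\) is linear in \(\tau\), the second-order frame components are those of the two-form \(-\delta T^A{}_{BC}\,\tau^B\wedge\bar\theta^C-\frac12\bar T^A{}_{BC}\,\tau^B\wedge\tau^C\). Only their traces enter the quadratic action:
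\[
\begin{aligned}
3X^{(2)}&=-3(\phi+\zeta)\delta X-\sigma\cdot q+2r\cdot w-2m\cdot n-2y\,n\cdot w-x\,d_1,\\
3Y^{(2)}&=-6\zeta\,\delta Y+s\cdot q+2m\cdot w+2r\cdot p+2x\,p\cdot w-y\,d_2 .
\end{aligned} \tag{18}
\]
The gravitational Lagrangian at second order is \(\mathcal Q+\ell(d_1+d_2)+\frac13(\ell_xI_x+\ell_yI_y)\), with
\[
I_x=3X^{(2)}+3(\phi+3\zeta)\delta X,\qquad I_y=3Y^{(2)}+3(\phi+3\zeta)\delta Y .
\]
Inserting (17) and dropping spatial divergences, we obtain
\[
\begin{aligned}
I_x&=\dot d_2+2z\,d_2-(2H+x)\,d_1,\qquad I_y=J-y\,d_1-2y\,d_2,\\
J&=q\cdot\operatorname{curl}q+w\cdot\operatorname{curl}w+p\cdot(\operatorname{curl}n+2\dot w)-2(\phi+2\zeta)\operatorname{div}w .
\end{aligned} \tag{19}
\]
Let \(\pi\) be the perturbation of \(\Phi\). After using the background equation for \(\Phi\), the matter contributes \(\mathcal L_\pi-\bar\rho\,d_1+\bar p\,d_2\), where
\[
\mathcal L_\pi=\tfrac12(\dot\pi-\dot\Phi\phi)^2-\tfrac12|\partial\pi|^2-\tfrac12U''\pi^2-U'\phi\pi-\dot\Phi\,\pi\,(3\dot\zeta-\operatorname{div}n)-\tfrac12\dot\Phi^2p^2 . \tag{20}
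\]
Finally we integrate \(\ell_x\dot d_2\) by parts, with the measure proportional to \(A^3\). By (15), the coefficients of \(d_1\) and \(d_2\) both reduce to \(\frac13(z\ell_x-y\ell_y)\).

**Result 1.** For every theory (8) and on every branch (6), the quadratic action is
\[
S^{(2)}=\int\Big[\mathcal Q+\tfrac13(z\ell_x-y\ell_y)(d_1+d_2)+\tfrac13\ell_yJ+\mathcal L_\pi\Big]\det\bar\theta\;d^4x , \tag{21}
\]
where \(\mathcal Q\) is the form (9), subject to (10), evaluated on (14) and (17).

As a check, for \(L=L_0\) the field \(w\) drops out on both branches, and \(n\) and \(p\) enter only through \(n-p\). This is the local Lorentz invariance of TEGR.

The tensor equation follows directly. For a harmonic on which \(\operatorname{curl}+\frac12y\) has the eigenvalue \(\varkappa\propto1/A\), it reads
\[
\frac{(A^3G\dot q)^{\cdot}}{A^3}+\Big[F\varkappa^2+\varkappa\big(\dot C+2xC-\tfrac23\ell_y\big)+z\big(\dot G+(H+x)G+\tfrac13\ell_x\big)\Big]q=0 . \tag{22}
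\]
The squared speed of gravitational waves is thus \(c_T^2=F/G\).

### 4.3 Flat backgrounds in parity-even theories

Here (21) reduces to \(\mathcal Q+\mathcal L_\pi\). In the vector sector \(\sigma^2\) integrates to \(2|\dot w-r|^2\), and \(r\) can replace \(n\) as an auxiliary field. For \(G+\beta\neq0\) we eliminate it and abbreviate
\[
\Gamma=\frac{M_{rb}^2}{4(G+\beta)}-\frac{M_{bb}}2,\qquad \tilde\mu=-\frac{GM_{rb}}{G+\beta}. \tag{23}
\]
The terms proportional to \(p^2\) cancel, because (15) gives \(\dot\Phi^2=-2(\mu H)^{\cdot}\). Let \(w_\parallel\) and \(w_\perp\) be the longitudinal and transverse parts of \(w\). The scalar, pseudoscalar and vector Lagrangians, valid at all wavelengths, are
\[
\begin{aligned}
\mathcal L_S={}&-3\nu\big(\dot\zeta-H\phi-\tfrac13\operatorname{div}n\big)^2+\tfrac13G(\operatorname{div}n)^2+\alpha|\partial(\zeta-\phi)|^2+\mu\,\partial\zeta\cdot\partial(\zeta+2\phi)+\mathcal L_\pi|_{p=0},\\
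\mathcal L_P={}&\beta\dot w_\parallel^2-\tfrac19(3F-2\ell_{yy})(\operatorname{div}w)^2,\\
\mathcal L_V={}&\alpha\dot p^2-\Gamma|\operatorname{curl}p|^2+\frac{G\beta}{G+\beta}\,\dot w_\perp^2-\tfrac14(F-\mu-\alpha)|\operatorname{curl}w|^2\\
&+\big[(\alpha-\mu+\tilde\mu)\,\dot p+\big(\dot{\tilde\mu}+2H(\tilde\mu-\mu)\big)p\big]\cdot\operatorname{curl}w .
\end{aligned} \tag{24}
\]

## 5 Stability

We define stability in section 5.1, turn it into explicit inequalities in section 5.2, and pass to the nonlinear theory in section 5.3.

### 5.1 Definition

At short wavelengths only the two-derivative terms of (21) matter, and their coefficients can be frozen. The matter decouples from the tetrad in this limit. Let \(\mathsf E^A\) and \(\mathsf B^A\) be the electric and magnetic parts of \(\delta T^A\). To this order \(\mathsf E^A=\dot\tau^A-\partial\tau^A{}_0\) and \(\mathsf B^A=\operatorname{curl}\tau^A\), so \(\mathcal Q\) describes four Maxwell fields in a linear medium.

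With \(\Pi_A=\partial\mathcal Q/\partial\mathsf E^A\), a wave with wave vector \(\mathbf k\) obeys the constraints
\[
\mathbf k\cdot\mathsf B^A=0,\qquad \mathbf k\cdot\Pi_A=0, \tag{25}
\]
and its energy density is
\[
\mathcal E=\Pi_A\cdot\mathsf E^A-\mathcal Q=\mathcal Q(\mathsf E,0)-\mathcal Q(0,\mathsf B). \tag{26}
\]
We call the point \((x,y)\) **strictly stable** if \(\mathcal E>0\) for all nonzero \((\mathsf E,\mathsf B)\) obeying (25). This means that all eight transverse components of the tetrad propagate, with no ghost and no gradient instability. Theories with additional constraints, including TEGR, are not strictly stable, which by itself does not make them inconsistent.

We call the point **regular** if \(\mathcal Q(\mathsf E,0)\) is nondegenerate. By (9), this means
\[
G\,\ell_{xx}\,\Delta\ne0,\qquad \Delta=M_{ee}M_{rr}-M_{er}^2 .
\]
A strictly stable point is regular, since a vector in the kernel of \(\mathcal Q(\mathsf E,0)\) would obey (25) and have zero energy. For the same reason, \(\mathcal Q\) must be nondegenerate on purely longitudinal \(\mathsf E\).

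The second constraint in (25) then says that \(\mathcal Q\) is stationary in the longitudinal components of \(\mathsf E\), and it determines them. After they are eliminated, \(\mathcal E\) is the sum of a kinetic form in the transverse \(\mathsf E\) and a potential form in \(\mathsf B\). Both must be positive definite.

### 5.2 Helicity decomposition

Let \(\mathbf k\) point along the third axis, and denote \(\partial_3\) by a prime. We read off the components from (14) and (17), keeping only differentiated terms. The longitudinal electric fields are parametrized by \(\phi'\) and \(n_i'\).

*Helicity 2.* Here \(\sigma=\dot q\) and \(s=\operatorname{curl}q\), so the conditions are \(G>0\) and \(F>0\).

*Helicity 0.* Put \(d=n_3'/3\) and \(f=-w_3'/3\). Then \(\delta X=\dot\zeta-d\) and \(\delta Y=2f\), while \(\sigma\) and \(s\) equal \(d\) and \(f\) times \(\operatorname{diag}(1,1,-2)\). Hence
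\[
\mathcal Q=\tfrac12\ell_{xx}(\dot\zeta-d)^2+2\ell_{xy}(\dot\zeta-d)f+(2\ell_{yy}-3F)f^2+3Gd^2+6Cdf+\tfrac12M(e_3,\dot w_3,0,\zeta'). \tag{27}
\]
Eliminating \(d\) and \(e_3\) requires \(\ell_{xx}+6G\neq0\) and \(M_{ee}\ne0\), and gives
\[
\mathcal E=\frac{3G\ell_{xx}}{\ell_{xx}+6G}\,\dot\zeta^2+\frac{\Delta}{2M_{ee}}\,\dot w_3^2+\frac12\Big(\frac{M_{em}^2}{M_{ee}}-M_{mm}\Big)\zeta'^2+\Big(3F-2\ell_{yy}+\frac{2(3C-\ell_{xy})^2}{\ell_{xx}+6G}\Big)f^2 . \tag{28}
\]

*Helicity 1.* Here \(e=\dot p\), \(b=\operatorname{curl}p\) and \(m=\frac12\operatorname{curl}w\), and \(r\) is auxiliary. The transverse vectors \(\sigma_{3i}\) and \(s_{3i}\), rotated by a right angle about \(\mathbf k\), equal \(\dot w-r\) and \(m\). Hence
\[
\mathcal Q=\tfrac12M(e,r,b,m)+G|\dot w-r|^2+2C(\dot w-r)\cdot m-Fm^2 . \tag{29}
\]
Eliminating \(r\) requires \(R=M_{rr}+2G\neq0\). It gives \(2\mathcal E=\mathsf K(e,\dot w)+\mathsf V(b,m)\), with the matrices
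\[
\mathsf K=\frac1R\begin{pmatrix}\Delta+2GM_{ee}&2GM_{er}\\2GM_{er}&2GM_{rr}\end{pmatrix},\qquad
\mathsf V=\frac{\mathsf n\,\mathsf n^{\mathsf T}}R-\begin{pmatrix}M_{bb}&M_{bm}\\M_{bm}&M_{mm}-2F\end{pmatrix}, \tag{30}
\]
where \(\mathsf n=(M_{rb},\,M_{rm}-2C)^{\mathsf T}\). We have \(\det\mathsf K=2G\Delta/R\). For \(G>0\), the matrix \(\mathsf K\) is therefore positive exactly when \(M_{rr}/R>0\) and \(\Delta/R>0\). Collecting the three helicities gives the criterion.

**Result 2.** On any branch, the point \((x,y)\) is strictly stable if and only if
\[
\begin{gathered}
G>0,\qquad F>0,\qquad \ell_{xx}(\ell_{xx}+6G)>0,\\
\Delta,\;M_{ee},\;M_{rr},\;R\ \text{ are all positive or all negative},\\
\frac{M_{em}^2}{M_{ee}}>M_{mm},\qquad 3F-2\ell_{yy}+\frac{2(3C-\ell_{xy})^2}{\ell_{xx}+6G}>0,\qquad \mathsf V>0 .
\end{gathered} \tag{31}
\]
For a parity-even theory at \(y=0\), \(x\ne0\), this becomes
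\[
G,F,\alpha,\beta,\Gamma>0,\qquad \nu(\nu-G)>0,\qquad \mu(\mu-3\alpha)>0,\qquad F>\mu+\alpha,\qquad 3F>2\ell_{yy}. \tag{32}
\]

On a flat background, (32) excludes ghosts at every wavelength. For tensors, vectors and the pseudoscalar this is visible in (22) and (24). In \(\mathcal L_S\), eliminating \(n\) and \(\phi\) leaves the kinetic form
\[
\min_\phi\Big[\frac{3G\nu}{\nu-G}(\dot\zeta-H\phi)^2+\tfrac12(\dot\pi-\dot\Phi\phi)^2+\alpha\,\mathbf k^2\phi^2\Big],
\]
which is positive definite in \((\dot\zeta,\dot\pi)\) for every \(\mathbf k\neq0\).

### 5.3 Nonlinear evolution

Let the background be strictly stable at the initial time, and take its spatial sections to be closed manifolds. We work in the Weitzenböck gauge. On a compact hyperbolic quotient this gauge exists locally, and the Lorentz index takes values in a flat bundle, which does not affect the principal part. We fix the coordinates by \(\theta^A{}_t=\bar\theta^A{}_t\). This can be achieved near the initial surface by following the curves whose tangents have these frame components.

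The Lagrangian density \(\mathcal L\) now depends on the tetrad, on the full fields
\[
\mathsf E^A_i=\partial_t\theta^A{}_i-\partial_i\theta^A{}_t,\qquad \mathsf B^A=\operatorname{curl}\theta^A,
\]
and on \(\Phi\), \(\dot\Phi\) and \(\mathsf G=\operatorname{grad}\Phi\). In this subsection all derivatives are coordinate derivatives. By regularity, the Legendre transformation from \((\mathsf E,\dot\Phi)\) to momenta \((\Pi,P)\) is invertible near the background. Let \(\mathfrak h\) be the resulting Hamiltonian density. The Euler–Lagrange equations of \(\theta^A{}_i\) and \(\Phi\) become
\[
\begin{aligned}
\partial_t\theta^A{}_i&=\mathfrak h_\Pi+\partial_i\theta^A{}_t, &\partial_t\mathsf B&=\operatorname{curl}\mathfrak h_\Pi, &\partial_t\Pi&=-\operatorname{curl}\mathfrak h_{\mathsf B}-\mathfrak h_\theta,\\
\partial_t\Phi&=\mathfrak h_P, &\partial_t\mathsf G&=\operatorname{grad}\mathfrak h_P, &\partial_tP&=\operatorname{div}\mathfrak h_{\mathsf G}-\mathfrak h_\Phi .
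\end{aligned} \tag{33}
\]

We regard (33) as a first-order system for \((\theta,\Phi,\mathsf B,\Pi,\mathsf G,P)\). Its principal symbol is \(\mathsf J(\mathbf k)\,\mathfrak h''\), where \(\mathfrak h''\) is the Hessian in all these variables. The matrix \(\mathsf J(\mathbf k)\) is symmetric and has constant rank for \(\mathbf k\ne0\). Its range consists of transverse \(\mathsf B\) and \(\Pi\), longitudinal \(\mathsf G\) and arbitrary \(P\), with vanishing \(\theta\) and \(\Phi\) components.

On the background, the restriction of \(\mathfrak h''\) to this range is a positive multiple of \(\mathcal E\) plus the positive energy of the scalar field. It is therefore positive definite. By compactness this remains true in a neighborhood, for all directions of \(\mathbf k\).

Let \(\mathsf P(\mathbf k)\) be the orthogonal projector onto the kernel of \(\mathsf J(\mathbf k)\). For a sufficiently large constant \(\Lambda\), the matrix \(\mathsf S=\mathfrak h''+\Lambda\mathsf P\) is positive definite. Moreover,
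\[
\mathsf S\,\mathsf J\,\mathfrak h''=\mathfrak h''\,\mathsf J\,\mathfrak h''
\]
is symmetric. So \(\mathsf S\) is a positive symmetrizer, smooth in the fields, the position and the direction of \(\mathbf k\). A quasilinear first-order system with such a symmetrizer on a closed manifold has, for smooth data, a unique smooth solution for a short time, depending continuously on the data [26].

It remains to recover the other field equations. The relations \(\mathsf B=\operatorname{curl}\theta\) and \(\mathsf G=\operatorname{grad}\Phi\) are preserved by (33). The four equations obtained by varying \(\theta^A{}_t\) are the constraints
\[
\mathcal C_A=\operatorname{div}\Pi_A+\frac{\partial\mathcal L}{\partial\theta^A{}_t}=0 .
\]
Let \(\mathcal F_A{}^\mu\) and \(\mathcal F_\Phi\) be the Euler–Lagrange densities, so that \(\mathcal F_A{}^t=\mathcal C_A\). Diffeomorphism invariance gives the identity
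\[
\theta^A{}_\nu\,\partial_\mu\mathcal F_A{}^\mu=T^A{}_{\nu\mu}\mathcal F_A{}^\mu+\mathcal F_\Phi\,\partial_\nu\Phi .
\]
On solutions of (33) it reduces to \(\theta^A{}_\nu\,\partial_t\mathcal C_A=T^A{}_{\nu t}\,\mathcal C_A\). This is a linear homogeneous ordinary differential equation, so the constraints are preserved along every time line.

**Result 3.** Near a strictly stable background, all smooth initial data satisfying the four constraints \(\mathcal C_A=0\) evolve for a short time into a solution of the full nonlinear field equations. No symmetry is assumed. The solution is unique in the above gauge and depends continuously on the data.

In particular, no further constraints arise. Since \(\mathfrak h''\) is positive on the range of \(\mathsf J\), the symbol is invertible there. Throughout the neighborhood there are thus sixteen nonzero gravitational characteristic speeds, counted with multiplicity, in addition to the two of the scalar field. They correspond to eight degrees of freedom, the same number as in the linear theory. The background hides no mode.

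## 6 Application to teleparallel gravity

We rule out the usual Lagrangians in section 6.1 and construct strictly stable ones in section 6.2. Section 6.3 bounds the speed of gravitational waves, and section 6.4 gives a polynomial example.

### 6.1 Functions of the quadratic invariants

Let \(L\) be any smooth function of the five quadratic invariants. By rotation invariance, the first variation of each invariant involves only \(\delta X\) and \(\delta Y\). The second derivatives of the function therefore affect only the scalar terms in (9). The remaining terms are those of a linear combination of \(L_0\), \(L_1\), \(v^2\), \(a^2\) and \(v_Aa^A\). The same holds for an arbitrary \(L\) at \(x=y=0\), where the Hessian is Lorentz invariant.

Put \(\xi=(e-2m,\;2r+b)\). By (4) and (5), the form (29) becomes
\[
\mathcal Q=G\big(|\dot w-r|^2+\tfrac14b^2-b\cdot r-2e\cdot m\big)+C\,(2\dot w\cdot m-e\cdot b)+\tfrac12\,\xi\cdot\mathsf c\,\xi , \tag{34}
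\]
with a symmetric \(2\times2\) matrix \(\mathsf c\). Here \(\Delta=4\det\mathsf c\), so at a regular point \(G\neq0\) and \(\mathsf c\) is invertible.

The constraint \(\partial\mathcal Q/\partial r=0\) reads \(G(\dot w-r+\frac12b)=(\mathsf c\xi)_2\), and we solve it for \(\dot w\). Then \(\xi\) and \(\tilde\xi=(e+2m,\;2r-b)\) are free coordinates on the eight-dimensional constraint space. Using \(2b=\xi_2-\tilde\xi_2\), we obtain
\[
\begin{aligned}
\mathcal E&=G\big(|\dot w-r|^2-\tfrac14b^2\big)+\tfrac12\,\tilde\xi\cdot\mathsf c\,\xi\\
&=\tfrac12(\mathsf c\xi)_1\cdot\tilde\xi_1+(\mathsf c\xi)_2\cdot\tilde\xi_2+(\text{terms quadratic in }\xi).
\end{aligned} \tag{35}
\]
This form is nondegenerate and vanishes on the four-dimensional subspace \(\xi=0\). Its signature is therefore \((4,4)\).

**Result 4.** No function of the five quadratic invariants is strictly stable on any cosmological background, and no theory (8) is strictly stable at zero torsion. In these cases either the kinetic matrix is degenerate, or the energy of the vector modes has signature \((4,4)\).

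This extends the ghost of generic new general relativity on Minkowski space [9, 10] to all branches, to all \(f(T_{\rm ax},T_{\rm ten},T_{\rm vec})\) theories [27], and to their parity-violating versions.

### 6.2 Theories with prescribed background dynamics

Let \(\ell\) be smooth with \(\ell_x\ell_{xx}\neq0\) on an open subset of \(x>0\). Choose
\[
G=M_{rr}=-M_{bb}=\tfrac1{12}|\ell_{xx}|,\qquad C=M_{er}=M_{eb}=M_{rb}=0,\qquad M_{ee}=2\alpha>0,
\]
and let (10) determine the last row of \(M\). Then \(M_{em}=2\alpha+\ell_x/(3x)\), and \(M_{mm}-2\alpha\) does not depend on \(\alpha\).

The conditions in (31) on \(G\), \(\ell_{xx}\), \(\Delta\), \(M_{ee}\), \(M_{rr}\) and \(R\) hold by construction. The inequality \(M_{em}^2/M_{ee}>M_{mm}\) holds for all sufficiently small \(\alpha\). Since \(\mathsf V_{bb}=G>0\), the remaining conditions then hold for all sufficiently large \(F\). These thresholds are locally uniform, so a partition of unity provides smooth functions \(\alpha\) and \(F\). Section 3.2 turns them into a Lagrangian.

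**Result 5.** Every smooth function \(\ell\) with \(\ell_x\ell_{xx}\neq0\) on an open subset of \(x>0\) is the background Lagrangian of a theory which is strictly stable on all of that subset. By (15), this theory has the prescribed flat, open and closed cosmological solutions.

For the background dynamics of general relativity, the deformation can be made arbitrarily small. In the rest frame of \(v^A\), put \(\eta=Y/X\) and
\[
L=L_0+\varepsilon\Big[|e+m|^2+|r+\eta m|^2-|b+\eta m|^2-\tfrac12\sigma^2-\big(1+\tfrac12\eta^2\big)s^2\Big]. \tag{36}
\]
The three vector combinations vanish along \((x,y,y,-x)\), so \(M\) can be read off directly. We find
\[
G=1-\varepsilon,\quad F=1+\varepsilon(2+\eta^2),\quad C=M_{er}=0,\quad M_{ee}=M_{rr}=2\varepsilon,\quad R=2,
\]
\[
\frac{M_{em}^2}{M_{ee}}-M_{mm}=\frac{2(1-3\varepsilon)}{\varepsilon},\qquad
\mathsf V=\varepsilon\begin{pmatrix}2&\eta\\\eta&2+2(1+\varepsilon)\eta^2\end{pmatrix}.
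\]
Together with \(\ell=-3x^2+\frac34y^2\), these satisfy (31) for \(0<\varepsilon<\frac13\), all \(x>0\) and all \(y\).

### 6.3 The speed of gravitational waves

On flat backgrounds (15) gives \(3(\bar\rho+\bar p)=\ell_{xx}\dot H\). Ordinary matter thus decreases \(H\) exactly when \(\ell_{xx}<0\), and we assume this sign.

At a strictly stable point, (31) then implies \(6G<-\ell_{xx}\), and consequently \(3F>2\ell_{yy}\). Hence, on every branch and with or without parity,
\[
c_T^2>-\frac{4\ell_{yy}}{\ell_{xx}} . \tag{37}
\]
For the function \(\ell\) of TEGR this reads \(c_T>1\). The family (36) approaches the bound as \(\varepsilon\to0\).

For parity-even theories at \(y=0\) with \(\mu,\nu>0\), the conditions (32) give \(F>\mu\) and \(G<\nu\). Therefore
\[
c_T^2>\frac\mu\nu=\frac{\ell_x}{x\,\ell_{xx}} . \tag{38}
\]
To see that (38) is sharp, fix \(\ell(x,0)\) and a speed \(c\) with \(c^2\nu>\mu\). For small \(\alpha>0\), set
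\[
W=\frac{\mu(\mu-3\alpha)}\alpha,\qquad G=\frac{\nu W}{W+3c^2\nu},\qquad F=c^2G .
\]
Then \(3G\nu/(\nu-G)=W/c^2\), so by (27) and (28) the mode \(\zeta\) has speed \(c\), as do the tensor modes.

As \(\alpha\to0\) we have \(G\to\nu\). For small \(\alpha\) it follows that \(0<F-\mu-\alpha<c^2G\), and there is a unique \(\beta>0\) with
\[
\frac{4c^2G\beta}{G+\beta}=F-\mu-\alpha .
\]
We now fix \(M_{rb}\) by \(\tilde\mu=\mu-\alpha\), then \(M_{bb}\) by \(\Gamma=c^2\alpha\), and finally \(\ell_{yy}\) by \(3F-2\ell_{yy}=9c^2\beta\). All of (32) holds. The two-derivative terms of (24), which are the same on the flat and vector branches, show that \(p\), \(w_\perp\) and \(w_\parallel\) decouple and have speed \(c\). These choices can be made smoothly in \(x\), and section 3.2 realizes them in a parity-even theory.

**Result 6.** Strictly stable points with \(\ell_{xx}<0\) obey (37). In parity-even theories at \(y=0\) with \(\mu,\nu>0\), they also obey (38). Conversely, for any \(\ell(x,0)\) with \(\mu,\nu>0\) on an interval of \(x>0\), and any \(c\) with \(c^2>\mu/\nu\) there, a strictly stable theory exists in which all eight modes have speed \(c\).

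For example, take \(\ell(x,0)=-3x^2+6H_*x\) with a constant \(H_*>0\). The linear term cancels from (15) in the flat case, so the flat Friedmann equations are exactly those of general relativity. However, \(\mu=1-H_*/x\) is smaller than \(\nu=1\), so \(c=1\) is allowed for all \(H>H_*\). Choosing \(H_*\) below the asymptotic Hubble rate, we obtain a theory which has the entire flat \(\Lambda\)CDM history, with eight modes of positive energy that all travel at the speed of light.

### 6.4 Example: a quartic Lagrangian

There are no invariants of odd degree in the torsion, since they would contain an odd number of indices. By Result 4, a strictly stable polynomial must therefore have degree at least four. Consider, for \(\lambda>0\),
\[
L=-\tfrac12\mathbb T+\frac\lambda9\,v^2\Big(\mathbb T-a^2+\tfrac49v^2\Big)-\frac\lambda{18}\,v_AT^A{}_{CD}\;v_BT^{BCD}. \tag{39}
\]
Only the last term is not a function of the quadratic invariants. In the rest frame of \(v^A\), equations (1), (4) and (5) give
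\[
L=(1+2\lambda X^2)L_0+\lambda X^2\Big(4X^2-Y^2+\tfrac19|b+2r|^2+e^2-b^2\Big). \tag{40}
\]
Hence \(\ell=-3x^2+\frac34y^2-2\lambda x^4+\frac12\lambda x^2y^2\), and the flat Friedmann equation is \(\bar\rho=3H^2+6\lambda H^4\).

Put \(\varepsilon=\lambda x^2\) and \(y=0\). On the hyperplane \(e=2m\), the coefficient of \(m^2\) in \(\frac12M\) is \(9\alpha-3\mu\), while (40) gives \(-3-2\varepsilon\). Reading off the other terms as well, we obtain
\[
\begin{gathered}
G=F=1+2\varepsilon,\qquad \mu=1+\tfrac43\varepsilon,\qquad \nu=1+4\varepsilon,\qquad \ell_{yy}=\tfrac32+\varepsilon,\\
\alpha=\tfrac29\varepsilon,\qquad \beta=\tfrac49\varepsilon,\qquad M_{rb}=\beta-G,\qquad M_{bb}=\tfrac12(G+\beta)-2\varepsilon .
\end{gathered} \tag{41}
\]
The combinations appearing in (32) are
\[
\nu-G=2\varepsilon,\qquad \mu-3\alpha=1+\tfrac23\varepsilon,\qquad F-\mu-\alpha=\tfrac49\varepsilon,
\]
\[
3F-2\ell_{yy}=4\varepsilon,\qquad \Gamma=\varepsilon-\frac{G\beta}{G+\beta}>\tfrac59\varepsilon .
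\]
All of them are positive for every \(\varepsilon>0\).

**Result 7.** The theory (39) is strictly stable, with \(c_T=1\), on every flat or open cosmological background with nonzero torsion. Its degree is the lowest possible.

Since the conditions (31) are open, it is also strictly stable on closed backgrounds with sufficiently small \(|y|\) at given \(x\neq0\). As \(\varepsilon\to0\), the squared speeds of \(\zeta\), \(w_\parallel\), \(p\) and \(w_\perp\) tend to \(3\), \(1\), \(\frac52\) and \(\frac14\). So this simple example has superluminal modes, which the construction in section 6.3 avoids.

## 7 Conclusion

We have supplied the dynamics for the gauge-invariant perturbations of [1], for all Lagrangians depending on the torsion and all cosmological branches. It is contained in the action (21). The inequalities (31) decide whether all eight modes have positive energy at short wavelengths. When they hold, the nonlinear theory is locally well posed and has the same modes as the linear one.

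The ghosts and missing modes found in modified teleparallel cosmology are thus not inherent in teleparallel geometry. Within the class (8), one of the two is unavoidable for functions of the quadratic invariants, but both can be avoided at quartic order. They can also be avoided without changing the background evolution of general relativity.

These results have limits. Strict stability does not exclude the growth of long-wavelength perturbations, and Result 3 is local in time. We have shown that no mode is hidden, but we have not estimated the energy scale at which interactions become large. In (39) the kinetic terms of the extra modes vanish as \(H\to0\), in agreement with Result 4. Finally, the torsion near a star can be far from its cosmological value, so we make no claim about local tests of gravity. Extending the criterion (31) to such backgrounds is the natural next step.
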